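# Memory Thresholds in the Periodically Driven Complex Ginzburg–Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strong a periodic sequence of uniform kicks must be to make the two-dimensional complex Ginzburg–Landau equation forget its initial state. Our definition of forgetting covers all initial data and all system sizes. For the vortex glass parameters studied numerically by Mithun, Kevrekidis, Saxena and Bishop, we prove that the threshold amplitude is of order $\min(T,1)$, where $T$ is the drive period. We also find its scaling throughout the plane of dispersion coefficients, apart from two curves. For slow drives the threshold either stays bounded or grows exponentially, at a rate that we compute exactly. For fast drives it is of order $T$ or $T^{-1/2}$, according to an explicit algebraic criterion. Memory can also be re-entrant, so that a stronger drive preserves information which a weaker one erases.

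## I. Introduction

A pattern-forming medium that is disturbed repeatedly may keep a record of its initial state or lose it. Mithun, Kevrekidis, Saxena and Bishop [1] proposed this alternative as a classical analog of decoherence under measurement. They kicked a vortex glass of the complex Ginzburg–Landau (CGL) equation [2] with amplitude $A_0$ and period $T$. As $A_0$ increased, their simulations showed an almost unchanged glass, then creation and annihilation of vortices, and finally collapse to a state of uniform density. Their evidence for a boundary in the $(T,A_0)$ plane comes from one initial state, one system size, one pair of dispersion coefficients and two periods.

Related work treats locked states and their instabilities under harmonic forcing [3–5], the resetting of oscillators by pulses [6], and chaos in kicked oscillators and parabolic equations [7]. For the undriven problem there are bounds uniform in the system size [8], energy estimates [9], and stability theorems for oscillations and wave trains [10,11]. We know of no earlier determination of the drive needed to erase every initial state.

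Here we prove upper and lower bounds on this drive, with matching scaling in $T$. The answer is governed by two combinations of the dispersion coefficients $\alpha,\beta$:

$$\nu=1+\alpha\beta,\qquad \nu_*=1+\alpha\beta+\sqrt3\,|\alpha-\beta|.$$

The curve $\nu=0$ is the Benjamin–Feir line. The least erasing amplitude behaves as follows, with $\sigma$ given in Eq. (7).

| Region | $T\to0$ | $T\to\infty$ |
|---|---|---|
| $\nu>0$ | order $T$ | order $1$ |
| $\nu<0<\nu_*$ | order $T$ | $e^{\sigma T+o(T)}$ |
| $\nu_*<0$ | order $T^{-1/2}$ | $e^{\sigma T+o(T)}$ |

Section II introduces the model and the observables. Section III states the theorem and proves it, going from weak to strong drives. Section IV lists what remains open.

## II. The Model: Kicked 2D-CGL Equation

With $b=1+i\beta$ and $c=1+i\alpha$, the model of Ref. [1] is

$$\partial_tA=A+b\Delta A-c|A|^2A+A_0\sum_{l\ge0}\delta(t-lT),\qquad A_0>0. \tag{1}$$

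Fields are continuous and $L$-periodic in both directions. We write $\|\cdot\|$ for the supremum norm, $\langle\cdot\rangle$ for the spatial mean, $\|u\|_2^2=\langle|u|^2\rangle$, and $\theta=\min(T,1)$.

Positive constants $C,\eta$ may change from line to line. They may depend on $\alpha,\beta$ and on auxiliary parameters such as $\epsilon$. Unless stated otherwise, they do not depend on $L$, $T$, $A_0$ or the data. We write $f\asymp g$ for $\eta g\le f\le Cg$.

### A. Quench dynamics

A kick is the jump $A\mapsto A+A_0$. If $\Phi_t$ denotes the undriven flow, one period of Eq. (1) is the map

$$F(A)=\Phi_T(A+A_0).$$

A jump with $A_0>\|A\|$ removes all zeros of $A$ at once. Since Ref. [1] reports an unchanged vortex count at $A_0=2$, its numerical pulse is presumably normalized differently. We therefore do not compare numerical values of $A_0$.

We first need a bound that is independent of the data. The proof follows Collet's local energy method [8].

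**Lemma 1.** *Solutions are global. There is $M=M(\alpha,\beta)$ such that, for all $A$ and $T$,*

$$\|\Phi_TA\|\le M\theta^{-1/2},\qquad \|\nabla\Phi_TA\|\le M\theta^{-1}.$$

*Proof.* The rescaling $A\to\sqrt\mu\,A(\sqrt\mu\,x,\mu t)$ replaces the linear term $A$ by $\mu A$. It is thus enough to bound $A$ and $\nabla A$ at $t=1$, uniformly in $0<\mu\le1$. The resulting estimate holds throughout the interval of local existence, and so excludes blow-up.

Let $B_j\subset\mathbb R^2$ be the disc of radius $j$ about an arbitrary point. Take a cutoff $\chi$ equal to 1 on $B_2$ and supported in $B_3$, and put $m=\int\chi^4|A|^2$. Integration by parts and Young's inequality give

$$\dot m+\int\chi^4\left(|\nabla A|^2+|A|^4\right)\le C.$$

Since $m^2\le C\int\chi^4|A|^4$, we have $m\le C/t$ for $t\le1$. Hence

$$\int_{1/4}^1\int_{B_2}\left(|\nabla A|^2+|A|^4\right)\le C. \tag{2}$$

Next let $g=\chi_1\nabla A$, with $\chi_1$ equal to 1 on $B_1$ and supported in $B_2$. The differentiated equation gives

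$$\frac{d}{dt}\|g\|_{L^2}^2+\|\nabla g\|_{L^2}^2\le C\|\nabla A\|_{L^2(B_2)}^2+C\|A\|_{L^4(B_2)}^2\|g\|_{L^4}^2 .$$

By Ladyzhenskaya's inequality, $\|g\|_{L^4}^2\le C\|g\|_{L^2}\|\nabla g\|_{L^2}$, the last term is at most $\|\nabla g\|_{L^2}^2+C\|A\|_{L^4(B_2)}^4\|g\|_{L^2}^2$. By (2), $\|g\|_{L^2}\le C$ at some time in $[1/4,1/2]$. Gronwall's inequality and (2) then bound $A$ in $H^1(B_1)$ on $[1/2,1]$.

Consequently $A$ and $|A|^2A$ are bounded in $L^4$ on every unit disc. The Gaussian kernel satisfies

$$\|\nabla^je^{tb\Delta}f\|\le Ct^{-1/4-j/2}\sup_{B_1}\|f\|_{L^4(B_1)},\qquad t\le1 .$$

These singularities are integrable for $j=0,1$, so Duhamel's formula on $[1/2,1]$ completes the proof. ∎

Uniform solutions $z(t)$ of the undriven equation are explicit. With $\rho=|z|^2$, $\rho_0=\rho(0)$ and $I(t)=\int_0^t\rho$,

$$z(t)=z(0)e^{t-cI(t)},\qquad e^{2I(t)}=1+\rho_0(e^{2t}-1),\qquad \rho(t)\le\frac1{1-e^{-2t}}\le\frac2{\min(t,1)}. \tag{3}$$

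For $\rho_0>0$ the density tends monotonically to 1. Such a solution gives a $T$-periodic solution of Eq. (1) when $z(0)=z(T)+A_0$. We then call it a *locked state*. By (3), locked states correspond one-to-one to the roots $I=I(T)>0$ of

$$A_0=G_T(I):=\sqrt{\frac{e^{2I}-1}{e^{2T}-1}}\;\left|1-e^{T-cI}\right|. \tag{4}$$

A root always exists, since $G_T(0)=0$ and $G_T(I)\to\infty$ as $I\to\infty$.

A small perturbation $\xi(t)\cos(k\cdot x)$ of $z$, with $\lambda=|k|^2$, obeys

$$\dot\xi=(1-\lambda b-2c\rho)\xi-cz^2\bar\xi. \tag{5}$$

Let $\mathcal M_\lambda$ be the real-linear map $\xi(0)\mapsto\xi(T)$. The relative perturbation $w=\xi/z$ satisfies

$$\dot w=-(\lambda b+2\rho P)w,\qquad Pw=c\,\mathrm{Re}\,w,\qquad P^2=P. \tag{6}$$

We denote its propagator by $U_\lambda(t,s)$. For $\rho\equiv1$ the growth rates are

$$\gamma_\pm(\lambda)=-1-\lambda\pm\sqrt{|c|^2-(\alpha+\beta\lambda)^2}.$$

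The maximum of their real parts over $\lambda\ge0$ is $\sigma=0$ if $\nu\ge0$, and

$$\sigma=\frac{\sqrt{(1+\alpha^2)(1+\beta^2)}-|\alpha-\beta|}{|\beta|}>0\qquad\text{if }\nu<0. \tag{7}$$

### B. Observables

We measure memory by the largest difference that can survive $n$ periods,

$$D_n=\sup_{A,A'}\|F^n(A)-F^n(A')\|_2,\qquad n\ge1.$$

This sequence is finite by Lemma 1, and it is nonincreasing. A drive *erases* if $D_n\to0$ for every $L$. The gradient bound in Lemma 1 then gives uniform convergence of every solution to one locked state. In particular, the vortex count $\Gamma$ of Ref. [1] vanishes after finitely many kicks.

If a drive does not erase, some pairs of initial states remain distinguishable at arbitrarily late times. This is weaker than the survival of a prescribed pattern, which we treat separately in Proposition 2.

Erasure need not be monotone in $A_0$, so we define two thresholds,

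$$A_-(T)=\inf\{A_0:\text{the drive erases}\},\qquad A_+(T)=\sup\{A_0:\text{the drive does not erase}\}.$$

Each of the following prevents erasure.

- Equation (4) has two roots, so that $F$ has two fixed points.
- For some locked state and some $\lambda\ge0$, the map $\mathcal M_\lambda$ has an eigenvalue of modulus greater than 1.

The second condition is open in $\lambda$, so it holds for an admissible wave vector on every sufficiently large torus. By the principle of linearized instability [12, Theorem 5.1.5], orbits starting arbitrarily near the fixed point leave a fixed neighborhood of it. Their exit times tend to infinity, so $D_n\not\to0$.

## III. Analytical Results

**Theorem.** *For all real $\alpha,\beta$ and all $T>0$,*

$$\left[1-\frac{\cos(\alpha T/2)}{\cosh(T/2)}\right]^{1/2}\le A_-(T)\le A_+(T)<\infty. \tag{8}$$

*(a) Slow drive. As $T\to\infty$, $A_\pm\asymp1$ if $\nu>0$, and $\ln A_\pm=\sigma T+o(T)$ if $\nu\le0$.*

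*(b) Fast drive. As $T\to0$, $A_-\asymp T$ if $\nu_*>0$, and $A_\pm\asymp T^{-1/2}$ if $\nu_*<0$.*

*(c) Re-entrance. As $T\to0$, $A_+\asymp T$ if $|\alpha|<\sqrt3$, but $A_+\asymp T^{-1/2}$ if $|\alpha|\ge6$.*

*(d) If $\nu>0$ and $|\alpha|<\sqrt3$, then $A_\pm\asymp\min(T,1)$ uniformly in $T>0$. This includes the values $\alpha=0.7$, $\beta=-0.7$ of Ref. [1].*

For all erasing drives constructed below, $D_n$ decays exponentially, with constants independent of $L$.

### A. Weak drive

**Proposition 1.** *No drive with $A_0<G_T(T/2)$ erases.*

*Proof.* Equation (4) has a root $I<T/2$. Liouville's formula for (5) gives $\det\mathcal M_0=e^{2T-4I}>1$, so this locked state is unstable. ∎

Evaluating $G_T(T/2)$ gives the left side of (8), which is of order $\theta$. On the same scale, stable patterns survive individually. This follows from the standard argument for stability under persistent perturbations.

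**Proposition 2.** *Let $\mathcal K\subset C^1$ be bounded, and let $\delta(A)$ be the $C^1$ distance from $A$ to $\mathcal K$. Suppose that $\delta(\Phi_tA)\le C_0e^{-\omega t}\delta(A)$, with $\omega>0$, whenever $\delta(A)$ is small. If $\epsilon=\delta(A)+A_0/\theta$ is small enough, the driven solution stays within $C\epsilon$ of $\mathcal K$ forever. Here the constants may depend on $\mathcal K$ and $L$, but not on $T$ or $\epsilon$.*

*Proof.* Choose $t_0\ge1$ with $C_0e^{-\omega t_0}\le1/2$. A window of length $t_0$ contains at most $2t_0/\theta$ kicks. By Duhamel's formula and Gronwall's inequality, driven and undriven solutions that agree at the start of the window differ by at most $CA_0/\theta$ within it. The distances at the starts of successive windows therefore satisfy $\delta_{j+1}\le\delta_j/2+CA_0/\theta$. Induction gives the claim. ∎

For $\nu>0$, plane waves of sufficiently small wave number are linearly stable apart from the phase shift [2]. Their phase orbits on the torus therefore satisfy the hypothesis [12], and weak drives preserve their winding numbers forever. Likewise, a frozen vortex state with nondegenerate zeros keeps its value of $\Gamma$, provided it is exponentially stable modulo translations and phase. We do not prove that stability, and the Theorem does not use it.

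### B. Intermediate drive

Spatial instabilities can prevent erasure far beyond the range of Proposition 1.

**Proposition 3.** *If $\nu_*<0$ and $T$ is small, no drive with $A_0\le\eta T^{-1/2}$ erases.*

*Proof.* Fix a small $\epsilon$ and let $T\le\epsilon/2$. Then $G_T(\epsilon)>\eta T^{-1/2}$, so there is a locked state with $I<\epsilon$. By (3), $z(t)=z(0)[1+O(\epsilon)]$ on $[0,T]$, and $\rho_0T=O(\epsilon)$.

Take $\lambda=\ell\rho_0$ with $\ell=-2\nu/|b|^2>0$, and put $\xi=e^tz(0)\zeta$ in (5). This gives

$$\dot\zeta=\rho_0[H+O(\epsilon)]\zeta,\qquad H\zeta=-(\ell b+2c)\zeta-c\bar\zeta.$$

Hence $\mathcal M_\lambda$ is conjugate to $e^T\{1+\rho_0T[H+O(\epsilon)]\}$. Using $|b|^2|c|^2=\nu^2+(\alpha-\beta)^2$, we find

$$\det H=|\ell b+2c|^2-|c|^2=\frac{3(\alpha-\beta)^2-\nu^2}{|b|^2}<0.$$

For small $\epsilon$, the real matrix $H+O(\epsilon)$ therefore has a positive eigenvalue. Thus $\mathcal M_\lambda$ has an eigenvalue greater than 1. ∎

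**Proposition 4.** *Let $\nu<0$ and $0<\epsilon<\sigma$. For large $T$, no drive with $A_0\le e^{(\sigma-\epsilon)T}$ erases.*

Growth between kicks is not enough to prove this, because a kick can rotate a growing perturbation into a decaying direction. We show that it cannot do so for a whole band of wave numbers.

*Proof. Step 1: a locked state away from zero.* By Proposition 1 we may assume $A_0\ge G_T(T/2)$, and this bound tends to 1. Choose $I_0\in(T-2\pi/|\alpha|,T]$ with $\alpha I_0\in2\pi\mathbb Z$. For large $T$, the solution (3) with $I(T)=I_0$ has $\rho_*\le\rho_0\le1$, where $\rho_*=\frac12e^{-4\pi/|\alpha|}$. Therefore

$$G_T(I_0)=|z(T)|-|z(0)|\le1-\sqrt{\rho_*}<A_0.$$

So (4) has a root $I>I_0$, and the corresponding locked state has $\rho_0\ge\rho_*$. We use this state from now on.

*Step 2: growth of the norm.* By continuity, there are $\rho_1\in(0,1)$ and a compact interval $\Lambda\subset(0,\infty)$ of positive length on which $\rho_1\gamma_+(\lambda/\rho_1)$ is real and at least $\sigma-\epsilon/2$. Let $t_*\ge0$ be the first time at which $\rho\ge\rho_1$. Then $t_*\le C$. Also $|U_\lambda(t_*,0)^{-1}|\le C$ on $\Lambda$, because $\rho<1$ before $t_*$.

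Write $w=cr+i\psi$ with $r,\psi$ real, and set $m=\beta r/\psi$. Equation (6) gives

$$\dot m=\beta^2\lambda-2(\rho-\alpha\beta\lambda)m+\lambda|c|^2m^2,\qquad \dot\psi=-\lambda(\nu+|c|^2m)\psi.$$

At $\rho=\rho_1$ the quadratic has positive roots. Let $m_1$ be the smaller one. The interval $[0,m_1]$ is forward invariant when $\rho\ge\rho_1$. Starting from $w(t_*)=i$, we obtain

$$\dot\psi/\psi\ge-\lambda(\nu+|c|^2m_1)=\rho_1\gamma_+(\lambda/\rho_1)\ge\sigma-\epsilon/2.$$

Since $|z(T)|\ge\sqrt{\rho_*}$ and $|z(0)|\le A_0+\sqrt2$, it follows that

$$|\mathcal M_\lambda|=\frac{|z(T)|}{|z(0)|}\,|U_\lambda(T,0)|\ge\eta e^{\epsilon T/2},\qquad\lambda\in\Lambda. \tag{9}$$

*Step 3: growth of an eigenvalue.* We use a form of the phase monotonicity familiar from Dirac systems [13]. Write $\mathcal M_\lambda\xi=p\xi+q\bar\xi$. Its determinant $|p|^2-|q|^2$ is positive, its trace is $2\,\mathrm{Re}\,p$, and its norm is $|p|+|q|<2|p|$.

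Let $(p_1,q_1)$ and $(p_2,q_2)$ describe in the same way the propagators of (5) over $[0,t]$ and $[t,T]$. Then $p=p_1p_2(1+\zeta)$, where $\zeta=q_2\bar q_1/(p_1p_2)$. Differentiating (5) in $\lambda$ gives

$$\partial_\lambda p=-\int_0^T(bp_1p_2+\bar b\,q_2\bar q_1)\,dt,\qquad \partial_\lambda\arg p=-\beta\int_0^T\mathrm{Re}\,\frac{1-\zeta}{1+\zeta}\,dt.$$

The last integrand satisfies

$$\mathrm{Re}\,\frac{1-\zeta}{1+\zeta}\ge\frac{1-|\zeta|}{1+|\zeta|}\ge\frac{|p_2|-|q_2|}{|p_2|+|q_2|}\ge\exp\Big(-2|c|\int_t^T\rho\Big).$$

The final inequality bounds a ratio of singular values. It holds because $\frac d{dt}\ln|\xi|$ differs from $1-\lambda-2\rho$ by at most $|c|\rho$.

For $T\ge2$ we have $\rho\le2$ on $[T-1,T]$, so $|\partial_\lambda\arg p|\ge|\beta|e^{-4|c|}$. Hence $|\cos\arg p|\ge\eta$ somewhere in $\Lambda$. At that point (9) gives $|\mathrm{tr}\,\mathcal M_\lambda|>2$ for large $T$, and the locked state is unstable. ∎

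### C. Strong drive

#### 1. Energy estimates

Let $z$ be a locked state and $N(A)=|A|^2A$. The difference $y=A-z$ is continuous across the kicks and satisfies

$$\partial_ty=y+b\Delta y-c[N(z+y)-N(z)]. \tag{10}$$

We will use the pointwise inequality

$$\mathrm{Re}\{c[N(z+y)-N(z)]\bar y\}\ge\tfrac14(3-\alpha^2)|z|^2|y|^2. \tag{11}$$

To check it, scale to $z=1$ and write $y=y_1+iy_2$. The left side is $|y|^2+pq$, with $p=2y_1+|y|^2$ and $q=y_1+\alpha y_2+|y|^2$. Now $pq\ge-(p-q)^2/4\ge-(1+\alpha^2)|y|^2/4$.

**Proposition 5.** *If $|\alpha|<\sqrt3$, then $A_+\le G_T\big(4T/(3-\alpha^2)\big)$ for all $\beta$ and $T$.*

*Proof.* For larger $A_0$, there is a locked state with $I>4T/(3-\alpha^2)$. By (10) and (11), each period multiplies $\|y\|_2$ by at most $e^{T-(3-\alpha^2)I/4}<1$. ∎

To reach the whole region $\nu_*>0$, we combine gradient and potential energies, as is done for a priori bounds in Refs. [8,9]. Here the energy is taken relative to the locked state.

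**Proposition 6.** *If $\nu_*>0$ and $T$ is small, every drive with $CT\le A_0\le\eta T^{-1/2}$ erases.*

*Proof.* There is $h>0$ such that

$$|\alpha-h^2\beta|<\sqrt3(1+h^2)+4h. \tag{12}$$

Indeed, take $h^2=\alpha/\beta$ if $\alpha\beta>0$, take $h$ small if $|\alpha|\le\sqrt3$, and take $h$ large if $|\beta|\le\sqrt3$. In the remaining case take $h^2=(|\alpha|-\sqrt3)/(|\beta|-\sqrt3)$. Then (12) becomes $(|\alpha|-\sqrt3)(|\beta|-\sqrt3)<4$, which is exactly $\nu_*>0$.

Fix a small $\epsilon$ and let $T\le\epsilon^2$. We have $G_T(T/\epsilon)\le CT$ and $G_T(\epsilon)\ge\eta T^{-1/2}$, so there is a locked state with $T/\epsilon\le I\le\epsilon$. By (3), it has $\rho_0\ge1/\epsilon$ and $z(t)=z(0)[1+O(\epsilon)]$. In the rest of the proof, constants are independent of $\epsilon$.

Rescale as in Lemma 1 with $\mu=1/\rho_0$, and rotate the phase so that $z(0)=1$. Equation (10) becomes

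$$\partial_ty=-bQ-cV+R,\qquad Q=-\Delta y,\qquad V=N(1+y)-1,$$

with $|R|\le C\epsilon(|y|+|y|^2)$. Inequality (11) with $\alpha=0$ gives $|V|\ge\frac34|y|$. Since $V$ also grows cubically, $|R|\le C\epsilon|V|$.

The convex function $W(y)=\frac14(|1+y|^4-1)-\mathrm{Re}\,y$ has gradient $V$. By (11) and convexity, $\frac38|y|^2\le W\le\frac43|V|^2$. The energy $E=\langle\frac12|\nabla y|^2+h^2W\rangle$ is continuous across kicks and obeys

$$\dot E=-\|Q\|_2^2-h^2\|V\|_2^2-\mathrm{Re}[(c+h^2\bar b)J]+\mathrm{Re}\langle(\bar Q+h^2\bar V)R\rangle,$$

where

$$J=\langle\bar QV\rangle=\big\langle2|1+y|^2|\nabla y|^2+(1+y)^2\,\nabla\bar y\cdot\nabla\bar y\big\rangle.$$

The second term in this mean has modulus at most half the first. Thus $J$ lies in the sector $|\arg J|\le\pi/6$. By (12) and $2h|J|\le\|Q\|_2^2+h^2\|V\|_2^2$,

$$-\mathrm{Re}[(c+h^2\bar b)J]\le\tfrac12\big[|\alpha-h^2\beta|-\sqrt3(1+h^2)\big]|J|\le(1-\eta)\big(\|Q\|_2^2+h^2\|V\|_2^2\big).$$

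For small $\epsilon$ the term containing $R$ is absorbed, leaving $\dot E\le-\eta(\|Q\|_2^2+\|V\|_2^2)$. Since $\|\nabla y\|_2^2\le\frac43\|V\|_2\|Q\|_2$, this implies $\dot E\le-\eta E$. After one period, Lemma 1 bounds $E$ independently of the data and of $L$. Hence $D_n$ decays exponentially. ∎

#### 2. Contraction by a single kick

We now allow all $\alpha,\beta$. Let $z$ be the undriven uniform solution with $z(0)=A_0\ge1$. Fix $\sigma'>\sigma$; if $\nu>0$ we also allow $\sigma'=0$. Let $U(t,s)$ be the propagator of $\partial_tw=b\Delta w-2\rho Pw$. The essential point is that $U$ is bounded independently of the size of the kick.

**Lemma 2.** *For $0\le s<t$ and $j\ge0$,*

$$\|\nabla^jU(t,s)f\|\le C_j(t-s)^{-j/2}e^{\sigma'(t-s)}\|f\|.$$

*Proof.* We first show that

$$|U_\lambda(t,s)|\le Ce^{(\sigma'-\eta\lambda)(t-s)},\qquad\lambda\ge0. \tag{13}$$

Suppose $t\le1$, and put $t'=\min(t,s+1/\lambda)$. The propagator $U_0=1-P+e^{-2\int\rho}P$ is uniformly bounded. Treating $\lambda b$ as a perturbation gives $|U_\lambda(t',s)|\le C$.

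If $t'<t$, then (3) gives $\frac d{d\tau}\ln|w|\le-\lambda+4|c|/\tau$ on $[t',t]$, and $t/t'\le\lambda(t-s)$. Therefore

$$|U_\lambda(t,t')|\le e^{1-\lambda(t-s)}[\lambda(t-s)]^{4|c|}\le Ce^{-\lambda(t-s)/2}.$$

This proves (13) for $t\le1$.

For $s\ge1$ we have $\int_1^\infty|\rho-1|\le C$, so Gronwall's inequality reduces (13) to the case $\rho\equiv1$. That case splits into three ranges.

- For $\lambda\ge4|c|$, we have $\frac d{dt}\ln|w|\le-\lambda/2$.
- On compact sets of $\lambda$ where $\mathrm{Re}\,\gamma_\pm<\sigma'$, the bound follows by compactness.
- If $\nu>0$, $\sigma'=0$ and $\lambda$ is near 0, the matrix is uniformly diagonalizable, with $\gamma_+=-\nu\lambda+O(\lambda^2)$ and $\gamma_-=-2+O(\lambda)$.

Composing at time 1 proves (13) in general.

Now $\partial_\lambda U_\lambda(t,s)=-\int_s^tU_\lambda(t,\tau)\,b\,U_\lambda(\tau,s)\,d\tau$. By induction,

$$|\partial_\lambda^nU_\lambda(t,s)|\le C_n(t-s)^ne^{(\sigma'-\eta\lambda)(t-s)}.$$

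The multipliers $k\mapsto e^{-\sigma'(t-s)}U_{|k|^2/(t-s)}(t,s)$ thus form a bounded set of Schwartz functions. Their kernels and all derivatives of these kernels are bounded in $L^1(\mathbb R^2)$. Undoing the scaling proves the lemma. ∎

**Lemma 3.** *There is $C_1$ such that, if $\|A\|,\|A'\|\le R$ and $C_1Re^{\sigma't}[1+I(t)]<A_0$, then*

$$\|\Phi_t(A+A_0)-\Phi_t(A'+A_0)\|\le C_1e^{\sigma't}\,\frac{|z(t)|}{A_0}\,\|A-A'\|.$$

*Proof.* Write the solutions as $z(1+w)$ and $z(1+w')$. Then $w(0)=A/A_0$ and

$$\partial_tw=b\Delta w-2\rho Pw-c\rho\,\big(|w|^2+2w\,\mathrm{Re}\,w+|w|^2w\big).$$

Put $\delta=1/[1+I(t)]$. As long as $\|w\|,\|w'\|\le\delta$, the last term has Lipschitz constant $C\delta\rho$. Lemma 2 and Gronwall's inequality then give, for $s\le t$,

$$\|w(s)-w'(s)\|\le Ce^{\sigma's+C\delta I(s)}\|w(0)-w'(0)\|\le C_1e^{\sigma's}\|w(0)-w'(0)\|.$$

Comparison with the zero solution shows that neither norm reaches $\delta$ on $[0,t]$. Multiplying by $|z(t)|$ gives the claim. ∎

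**Proposition 7.** *For all $\alpha,\beta$ and every $\epsilon>0$, we have $A_+\le C\theta^{-1/2}e^{(\sigma+\epsilon)T}$.*

*Proof.* By Lemma 1, $F$ maps every field into the ball of radius $R=M\theta^{-1/2}$. Put $a=A_0\sqrt\theta$. By (3),

$$\frac R{A_0}=\frac Ma,\qquad\frac{|z(T)|}{A_0}\le\frac{\sqrt2}a,\qquad I(T)\le T+\tfrac12\ln(1+2a^2).$$

Take $\sigma'=\sigma+\epsilon/2$ and $a\ge Ce^{(\sigma+\epsilon)T}$ with $C$ large. Then Lemma 3 applies at $t=T$, and $F$ has Lipschitz constant at most $1/2$ on the ball. ∎

#### 3. A bound independent of the period

When $\nu>0$, the factor $e^{\epsilon T}$ can be removed. The obstacle is the term $|\nabla\psi|^2$ in the phase equation, which for merely bounded data decays only like $1/t$. Following de Rijk's treatment of one-dimensional wave trains [11], we eliminate it by a Cole–Hopf transformation.

**Lemma 4.** *If $\nu>0$, there is $\delta_0>0$ such that $\Phi_t$ is Lipschitz on the ball $\|A-1\|\le\delta_0$, uniformly in $t\ge0$ and $L$.*

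*Proof.* Local theory gives the claim for $t\le1$, and shows that $\Phi_1$ is Lipschitz from this ball into $C^1$. By phase invariance, it is enough to treat data close to 1 in $C^1$.

Put $A=e^{-i\alpha t+u}$ with $u=cr+i\psi$ and $r,\psi$ real, so that $Pu=cr$. Then

$$\partial_tu=(b\Delta-2P)u+b\,\nabla u\cdot\nabla u-c(e^{2r}-1-2r). \tag{14}$$

Its second component, obtained from $\psi=\mathrm{Im}(\bar cu)$, is

$$\partial_t\psi=\nu\Delta\psi+(\alpha-\beta)\nabla\psi\cdot\nabla\psi+|c|^2\big[\beta\Delta r+(\alpha+\beta)\nabla r\cdot\nabla r+2\nabla r\cdot\nabla\psi\big].$$

Regard (14) as a system for the pair $u=(r,\psi)$. It is analytic, so we may let both components take complex values. We prove a bound for this extended system.

Let $S(t)=e^{t(b\Delta-2P)}$. Lemma 2 with $z(0)=1$ and $\sigma'=0$ gives the operator bounds $\|\nabla^jS(t)\|\le C_jt^{-j/2}$. The identity

$$PS(t)=e^{-t}PS(t/2)+\int_{t/2}^te^{-2(t-s)}Pb\Delta S(s)\,ds$$

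improves these to $\|\nabla^jPS(t)\|\le C_jt^{-j/2}(1+t)^{-1}$. Define $Y(t)=\sup_{s\le t}\|u(s)\|$ and

$$Z(t)=\sup_{s\le t}\Big[\|u\|+(1+s)^{1/2}\big(\|\nabla u\|+\|r\|\big)+(1+s)\|\nabla r\|\Big].$$

While $Z$ is small, the nonlinearity in (14) is at most $CZ^2/(1+s)$. For $t\ge2$, Duhamel's formula on $[t/2,t]$ therefore gives

$$t^{1/2}\big(\|\nabla u(t)\|+\|r(t)\|\big)+t\|\nabla r(t)\|\le C(Y+Z^2). \tag{15}$$

To bound $Y$, set $\kappa=(\alpha-\beta)/\nu$ and $v=\int_0^\psi e^{\kappa s}ds$. For small $\psi$ we have $|v|\asymp|\psi|$, and

$$\partial_tv-\nu\Delta v=\beta|c|^2\,\nabla\cdot(e^{\kappa\psi}\nabla r)+O(|\nabla r||\nabla u|).$$

For $t\ge t_1\ge2$, it follows that

$$\|v(t)\|\le\|v(t_1)\|+CZ(t)\int_{t_1}^t\big[(t-s)^{-1/2}s^{-1}+s^{-3/2}\big]ds\le CZ(t_1)+Ct_1^{-1/2}Z(t).$$

Since $\|r(t)\|\le t_1^{-1/2}Z(t)$, the same bound holds for $Y(t)$. Together with (15),

$$Z(t)\le CZ(t_1)+Ct_1^{-1/2}Z(t)+CZ(t)^2,$$

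where $C$ does not depend on $t_1$. Fix $t_1$ so that $Ct_1^{-1/2}\le1/2$. For small data, local theory gives $Z(t_1)\le C\|u(0)\|_{C^1}$. By continuity, the solution is global and $Z(t)\le C\|u(0)\|_{C^1}$ for all $t$.

The maps $u(0)\mapsto u(t)$ are thus holomorphic and uniformly bounded on a fixed complex ball in $C^1$. Cauchy's estimate makes them uniformly Lipschitz on the ball of half the radius. Restricting to real $r,\psi$ proves the lemma. ∎

**Proposition 8.** *If $\nu>0$, then $A_+\le C$ for all $T\ge1$.*

*Proof.* By (3), there is $t_2\ge1$ with $0\le|z(t_2)|-1\le\delta_0/2$ for all $A_0\ge1$. Proposition 7 covers $1\le T\le t_2$.

Now let $T\ge t_2$, and apply Lemma 3 at time $t_2$ with $R=M$. For large $A_0$, the map $A\mapsto\Phi_{t_2}(A+A_0)$ has Lipschitz constant $C/A_0$ on the ball $\|A\|\le M$. Its image lies within $\delta_0$ of the constant $z(t_2)/|z(t_2)|$. By Lemma 4 and phase invariance, $F$ has Lipschitz constant $C/A_0$ on this ball for every $T\ge t_2$. The ball contains the image of $F$, so the drive erases once $A_0$ exceeds a constant. ∎

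### D. The phase diagram

*Proof of the Theorem.* Propositions 1 and 7 give (8). Part (a) follows from Propositions 1 and 8 if $\nu>0$, from Propositions 1 and 7 if $\nu=0$, and from Propositions 4 and 7 if $\nu<0$. Part (b) follows from Propositions 1 and 6 if $\nu_*>0$, and from Propositions 3 and 7 if $\nu_*<0$.

For part (c) we use two limits of (4) as $T\to0$:

$$\frac{G_T(xT)}T\to\sqrt x\,|1-cx|,\qquad\sqrt{2T}\,G_T(I)\to g(I):=\sqrt{e^{2I}-1}\,|1-e^{-cI}|. \tag{16}$$

The first limit and Propositions 1 and 5 give $A_+\asymp T$ for $|\alpha|<\sqrt3$. For $|\alpha|\ge6$, put $I_1=\pi/|\alpha|$. Then

$$\frac{g(2I_1)}{g(I_1)}=\sqrt{1+e^{-2I_1}}\,(e^{I_1}-1)\le\sqrt2\,(e^{\pi/6}-1)<1.$$

Fix $\sqrt{2T}A_0$ strictly between $g(2I_1)$ and $g(I_1)$. For small $T$, Eq. (4) then has at least three roots, so $A_+\ge\eta T^{-1/2}$. Proposition 7 gives the matching upper bound.

Finally, part (d) follows from (a) and (c), together with Propositions 1 and 7 on compact ranges of $T$. ∎

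Three consequences are worth recording.

*Explicit bounds.* For $\alpha=0.7$ and $T=10$, as in Ref. [1], Propositions 1 and 5 give $1<A_-\le A_+<380$. We do not expect the upper value to be sharp.

*An exact constant.* For $\alpha=0$ and any $\beta$, we have $G_T(T)=0$. Equation (4) therefore has several roots whenever $A_0<G_T(T/3)$. With Proposition 5, this gives $G_T(T/3)\le A_-\le A_+\le G_T(4T/3)$. By (16) the two bounds agree to leading order, so

$$\lim_{T\to0}\frac{A_\pm(T)}T=\frac2{3\sqrt3}.$$

*Return of memory.* Let $|\alpha|\ge6$, $\nu_*>0$ and $T$ be small. As $A_0$ increases, the drive first fails to erase, then erases, then fails again, and finally erases for all larger amplitudes. The second failure comes from coexisting locked states, as in the Ikeda map of a ring cavity [14].

## IV. Conclusions and Future Challenges

We have shown that the loss of memory observed in Ref. [1] occurs for every initial state once the drive is strong enough, with a threshold bounded independently of the system size. For the vortex glass parameters that threshold is of order $\min(T,1)$. Fast drives thus act through their mean force $A_0/T$, and slow drives through the size of a single kick.

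Elsewhere the scaling changes at two curves. Beyond the Benjamin–Feir line, slow kicks must compensate for the exponential growth of perturbations between them. Beyond the curve $1+\alpha\beta+\sqrt3|\alpha-\beta|=0$, the required amplitude also diverges as the kicks become more frequent.

Several questions remain open. We have not determined the fast-drive scaling on the curve $\nu_*=0$, nor that of $A_+$ when $\nu_*>0$ and $\sqrt3\le|\alpha|<6$. The prefactors are known only for $\alpha=0$ and $T\to0$. Our thresholds concern the erasure of all initial states, and a particular vortex glass may be destroyed by a weaker drive. Locating that earlier transition, and describing the vortex creation that accompanies it in Ref. [1], would require a stability theory for the glass itself.
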